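\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mydef}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dvr}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tder}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\Q}{\mathcal Q}
\newcommand{\E}{\mathbb E}
\newcommand{\bS}{\mathbb S}
\newcommand{\nn}[1]{\langle #1\rangle}
\newcommand{\xa}{{\mathsf a}}
\newcommand{\xb}{{\mathsf b}}
\newcommand{\xd}{{\mathsf d}}
\newcommand{\xe}{{\mathsf e}}
\newcommand{\xf}{{\mathsf f}}
\newcommand{\xn}{{\mathsf n}}
\newcommand{\pp}{{\mathsf p}}
\newcommand{\xx}{{\mathsf x}}
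\newcommand{\xG}{{\mathsf G}}
\newcommand{\xR}{{\mathsf R}}
\newcommand{\xS}{{\mathsf S}}
\newcommand{\xW}{{\mathsf W}}
\newcommand{\xZ}{{\mathsf Z}}

\title[Weak solutions to a liquid--gas system]{On global weak solutions to a liquid--gas system with an incompressible liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the one velocity, one pressure model of a viscous mixture of an incompressible liquid and an isentropic gas. Its pressure is singular where the liquid fills the volume, and a large data theory has been available only in one space dimension. We prove that global weak solutions exist in bounded three dimensional domains, for every adiabatic exponent $\gamma>\frac32$ and data of any finite energy. The viscosities may depend on the volume fraction with no restriction on their contrast. The data may contain mixed regions, pure phases, sharp interfaces and vacuum. The proof starts from a relaxation of the inertial term. The almost compactness principle for ratios of densities is then extended to a gas density that is not square integrable. Lastly, a tensor form of the effective viscous flux identity shows that no oscillations arise along the trajectories of the liquid.
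\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intr}

Bubbly liquids and gas--liquid flows in pipes are often described by two-fluid models in which the phases share one velocity and one pressure, see \cite{IH,EK}. With viscosity included, the equations are
\begin{equation}\label{Orig}
\begin{split}
\tder(\alpha_L\rho_L)+\dvr(\alpha_L\rho_Lu)&=0,\\
\tder(\alpha_G\rho_G)+\dvr(\alpha_G\rho_Gu)&=0,\\
\tder(\rho u)+\dvr(\rho u\otimes u)+\nabla\Pi&=\dvr\bS(\alpha_L,\nabla u),\\
\alpha_L+\alpha_G&=1
\end{split}
\end{equation}
in $Q_T=(0,T)\times\Omega$, where $\Omega\subset\mathbb R^3$. The subscripts refer to the liquid and to the gas. The functions $\alpha_L,\alpha_G\in[0,1]$ are the volume fractions, $\rho_L,\rho_G$ are the densities of the phases and $\rho=\alpha_L\rho_L+\alpha_G\rho_G$. Further, $u$ is the velocity and $\Pi$ is the pressure. We take the liquid incompressible and the gas isentropic,
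\[
\rho_L=\text{const}>0,\qquad \Pi=\rho_G^\gamma .
\]
The viscous stress is
\[
\bS(\alpha,\nabla u)=\mu(\alpha)\Bigl(\nabla u+(\nabla u)^\top-\frac23\dvr u\,\mathbb I\Bigr)+\eta(\alpha)\dvr u\,\mathbb I .
\]
Affine $\mu$ and $\eta$ give the volume average of the stresses of two different Newtonian fluids.

In the conserved variables $\alpha=\alpha_L$ and $n=\alpha_G\rho_G$ we have $\rho=\rho_L\alpha+n$, and \eqref{Orig} becomes
\begin{equation}\label{LG}
\begin{split}
\tder\alpha+\dvr(\alpha u)=0,\qquad \tder n+\dvr(nu)&=0,\\
\tder(\rho u)+\dvr(\rho u\otimes u)+\nabla\Pi&=\dvr\bS(\alpha,\nabla u),\\
0\le\alpha\le1,\qquad \Pi\ge0,\qquad n&=(1-\alpha)\Pi^{1/\gamma}.
\end{split}
\end{equation}
We prescribe
\begin{equation}\label{IBC}
(\alpha,n,\rho u)(0,\cdot)=(\alpha_0,n_0,m_0),\qquad u=0\text{ on }(0,T)\times\partial\Omega.
\end{equation}
For $\alpha<1$ the pressure and the internal energy are
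\[
P(\alpha,n)=\Bigl(\frac n{1-\alpha}\Bigr)^\gamma,\qquad H(\alpha,n)=\frac{(1-\alpha)P(\alpha,n)}{\gamma-1}.
\]
With $H(1,0)=0$ and $H(1,n)=\infty$ for $n>0$, the function $H$ is convex and lower semicontinuous. In the pure liquid, where $(\alpha,n)=(1,0)$, the state does not determine $\Pi$. There the pressure is the multiplier of the constraint $\dvr u=0$.

\begin{remark}
The closure in \eqref{LG} does not let the liquid carry tension, so the liquid may cavitate where $\Pi=0$. Also, a converging initial velocity in the pure liquid has to be corrected by an impulse. For this reason $\Pi$ is sought among nonnegative measures, as in \cite{LM}.
\end{remark}

We turn to earlier work. In one space dimension, liquid--gas systems with the singular pressure $P$ were solved by Evje and Karlsen \cite{EK} and by Yao and Zhu \cite{YZ1,YZ2}. For two compressible fluids in three dimensions, Vasseur, Wen and Yu \cite{VWY} found that the ratio of the densities is \emph{almost compact}, that is, compact away from vacuum; a related argument is in \cite{MMM}. This reduces the pressure to a function of one oscillating variable, to which the methods of Lions \cite{Lions} and Feireisl \cite{Fe01,FNP} apply. The idea was developed by Novotn\'y and Pokorn\'y \cite{NP}, Novotn\'y \cite{No} and Wen \cite{Wen}. Kalousek and Ne\v casov\'a \cite{KN} combined it with the almost uniqueness of transported quantities to solve a heat conducting Baer--Nunziato system, and their paper is our starting point. Non-monotone pressures are treated in \cite{LS} and pressure relaxation in \cite{BZ}. In all these multidimensional works the pressure is finite at every state and the viscosities do not depend on the densities.

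For a single density, a hard sphere pressure $(1-\rho)^{-\beta}$ with $\beta>\frac52$ is covered by \cite{FLM}. The constraint $\rho\le1$ with a measure valued pressure is studied in \cite{LM,PZ}, with a transported maximal density in \cite{DMZ}, and with a singular bulk viscosity in \cite{BNP}. The shear viscosity is constant in these papers. For a compressible and an incompressible fluid separated by a regular interface, Denisova \cite{Den} constructed local strong solutions. We know of no large data existence theorem for \eqref{LG} in more than one dimension, even for constant viscosities.

Theorem~\ref{Thm:Ex} provides such a result, and Theorem~\ref{Thm:Sep} describes the solutions that start from a sharp interface. There are three obstacles. The gas density is not known to be square integrable, which the almost compactness lemmas in \cite{VWY,NP,KN} require. The pressure is bounded only in $L^1_{\rm loc}$. Finally, the shear viscosity oscillates together with $\alpha$, so the usual effective viscous flux identity is unavailable. The proof of Theorem~\ref{Thm:Ex} goes as follows.
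\begin{itemize}
\item We relax the inertial term. The relaxed system keeps the continuity equations and the pressure law unchanged, and it has global strong solutions.
\item We prove almost compactness of $n/\alpha$ when $\alpha$ is bounded and $n\in L^{3/2}$. The tool is the asymmetric Lusin--Lipschitz inequality of Bru\'e, Colombo and De Lellis \cite{BCD}.
\item We represent all sequences with bounded material derivative as functions on one measure space. There the momentum equation turns into an elliptic cell problem. The construction is modelled on homogenization algebras \cite{Ng} and on potential fields in stochastic homogenization \cite{JKO}. It refines the Young measure description in \cite{Hi}.
\item The cell problem yields differential inequalities for the oscillations of $\alpha$ along trajectories. Where the liquid carries gas, we compare two different means of the gas volume. Where it carries none, we use a logarithmic estimate in the manner of Yudovich \cite{Yu}. In the pure gas we follow \cite{Fe01}.
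\end{itemize}

Throughout, $\T$ is a flat torus whose period cell contains $\overline\Omega$ in its interior, and $\Q=(0,T)\times\T$. Functions on $\Omega$ are extended by zero. We write $\|\cdot\|_q$ for the norm of $L^q(\T)$, $[b]_\eps$ for a standard mollification in $x$, and $C_w$ for weakly continuous functions. Repeated indices $i,j,l,m$ are summed, and $(\nabla u)_{ij}=\partial_ju_i$. We put
\[
U_l=\partial_l\Delta^{-1},\qquad R_{ij}=\partial_i\partial_j\Delta^{-1},\qquad \nu=\tfrac43\mu+\eta,\qquad \kappa=1-\tfrac1\gamma,
\]
where $\Delta^{-1}$ vanishes on constants.

\section{Hypotheses}\label{Sec:Hyp}

The following assumptions are in force in the whole paper.
\begin{enumerate}
\item Domain and exponent: $\Omega\subset\mathbb R^3$ is a bounded Lipschitz domain, $T>0$ and $\gamma>\frac32$. Hence $\sigma:=\frac{2\gamma}{\gamma+1}>\frac65$.
\item Viscosities: $\mu$ and $\eta$ are Lipschitz on $[0,1]$, with $\mu\ge\mu_0>0$ and $\eta\ge0$.
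\item Initial data: $0\le\alpha_0\le1$, $n_0\ge0$, $\int_\Omega\alpha_0<|\Omega|$ and
\[
E_0=\int_\Omega\Bigl(\frac{|m_0|^2}{2\rho_0}+H(\alpha_0,n_0)\Bigr)<\infty,\qquad \rho_0=\rho_L\alpha_0+n_0 .
\]
At $\rho=0$ the quotient $|m|^2/\rho$ means $0$ if $m=0$ and $\infty$ otherwise.
\end{enumerate}

\begin{remark}
The inequality $\int_\Omega\alpha_0<|\Omega|$ excludes only a vessel full of liquid, which is the setting of the incompressible Navier--Stokes equations. We assume no comparison between $\alpha_0$ and $n_0$.
\end{remark}

\section{Preliminaries}

The first lemma lists known facts. Item (1) consists of the Calder\'on--Zygmund estimate and Calder\'on's commutator theorem \cite{Cal}. Item (2) is from \cite[Lemma II.1]{DL} and item (3) from \cite[Theorem 10.27]{FN}. The Euclidean statements carry over to $\T$, because near the origin the periodic kernels differ from the Euclidean ones by smooth functions.

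\begin{lemma}\label{Lem:Com}
Let $2<q<\infty$, $\frac1r=\frac12+\frac1q$, $v\in W^{1,2}(\T;\mathbb R^3)$ and $b\in L^q(\T)$.
\begin{enumerate}
\item We have $\|R_{ij}b\|_q\le cq\|b\|_q$ with $c$ independent of $q$, and
\[
\|v\cdot\nabla R_{ij}b-R_{ij}\dvr(bv)\|_r\le c(q)\|\nabla v\|_2\|b\|_q .
\]
\item The norm $\|\dvr([b]_\eps v)-[\dvr(bv)]_\eps\|_r$ is at most $c\|\nabla v\|_2\|b\|_q$ and tends to zero with $\eps$.
\item If $f_k\rightharpoonup f$ in $L^{q_1}$, $g_k\rightharpoonup g$ in $L^{q_2}$ and $\frac1{q_1}+\frac1{q_2}=\frac1{q_3}<1$, then
\[
f_kR_{ij}g_k-g_kR_{ij}f_k\rightharpoonup fR_{ij}g-gR_{ij}f\quad\text{in }L^{q_3}.
\]
\end{enumerate}
\end{lemma}

In the rest of this section $u\in L^2(0,T;W^{1,2}(\T))$ is a fixed Borel vector field. Suppose that
\begin{equation}\label{bEq}
\tder b+\dvr(bu)=h,\qquad b\in L^\infty(\Q)\cap C_w([0,T];L^2(\T)),\qquad h\in L^2(\Q).
\end{equation}
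By Lemma~\ref{Lem:Com}(2), for every $B\in C^1(\mathbb R)$ we then have
\begin{equation}\label{Ren}
\tder B(b)+\dvr(B(b)u)+(bB'(b)-B(b))\dvr u=B'(b)h
\end{equation}
with the initial datum $B(b(0))$.

By a \emph{density} we mean a nonnegative $z\in C_w([0,T];L^{3/2}(\T))$ that solves $\tder z+\dvr(zu)=0$. The superposition principle \cite[Theorem 8.2.1]{AGS} associates with $z$ a finite Borel measure $\lambda_z$ on $C([0,T];\T)$. This measure is concentrated on absolutely continuous solutions of $\dot\xi=u(t,\xi)$, and for every $t$ its image under $e_t:\xi\mapsto\xi(t)$ is $z(t)\,\mathrm dx$.

Item (1) below takes the place of the almost uniqueness lemma of \cite{No,KN}. Its proof follows the method of \cite{BCD}; see also \cite{CS}.

\begin{lemma}\label{Lem:Traj}
Let $\alpha$ be a bounded density and $\lambda=\lambda_\alpha$.
\begin{enumerate}
\item For every density $z$ and every $t\in[0,T]$,
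\[
\frac z\alpha(t,\xi(t))=\frac z\alpha(0,\xi(0))\quad\text{for $\lambda$-a.a. }\xi .
\]
\item Let $b$ satisfy \eqref{bEq}. Then for $\lambda$-a.a. $\xi$ and a.a. $t$,
\[
b(t,\xi(t))=b(0,\xi(0))+\int_0^t(h-b\dvr u)(\tau,\xi(\tau))\,\mathrm d\tau .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the maximal operator in $x$ and $g=(\mathcal M|\nabla u|^{3/2})^{2/3}\in L^2(\Q)$. Let $x\neq y$ be Lebesgue points of $u(t)$, $r=|x-y|$ and $B=B(x,2r)$. The mean $u_B$ satisfies $|u(x)-u_B|\le crg(x)$. Splitting the next integral at $|\zeta-y|=\delta r$ and using H\"older's inequality in the outer part, we get for every $\delta>0$
\[
|u(y)-u_B|\le c\int_B\frac{|\nabla u(\zeta)|}{|\zeta-y|^2}\,\mathrm d\zeta\le c\delta r\,\mathcal M|\nabla u|(y)+\frac c{\delta r}\|\nabla u\|_{L^{3/2}(B)}\le cr\Bigl(\delta g(y)+\frac{g(x)}\delta\Bigr).
\]
The best $\delta$ gives $cr\sqrt{g(x)g(y)}$. We set $g=\infty$ on a null set and obtain by Young's inequality
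\begin{equation}\label{LL}
|u(t,x)-u(t,y)|\le c|x-y|\bigl(1+g(t,x)^2+g(t,y)^{2/3}\bigr)\quad\text{for all $t$ and }x\ne y.
\end{equation}

Let $\Gamma_1\subset\Gamma_2$ be the sets of integral curves along which $g^2$, respectively $g^{2/3}$, is integrable. Since $\alpha g^2$ and $zg^{2/3}$ belong to $L^1(\Q)$, the measure $\lambda$ is concentrated on $\Gamma_1$ and $\lambda_z$ on $\Gamma_2$. By \eqref{LL} and the Gronwall lemma, a curve from $\Gamma_1$ and a curve from $\Gamma_2$ coincide if they meet at some time.

Choose a $\sigma$-compact set $K\subset\Gamma_1\cap\{\alpha(0,\xi(0))>0\}$ of full measure $\lambda$. Each $e_t$ is injective on $K$, so it maps Borel subsets of $K$ to Borel sets. A curve $\xi\in\Gamma_2$ satisfies $\xi(t)\in e_t(K)$ only if $\xi\in K$. Thus $e_t$ maps $\lambda_z|_K$ to $z(t)1_{e_t(K)}\,\mathrm dx$. For $t=0$ this and the injectivity give $\lambda_z|_K=\frac z\alpha(0,\xi(0))\,\lambda$. Applying $e_t$ to this equality proves (1).

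The formula in (2) holds for $[b]_\eps$ with the integrand $(\tder+u\cdot\nabla)[b]_\eps$. By Lemma~\ref{Lem:Com}(2) this integrand tends to $h-b\dvr u$ in $L^1(\Q)$. As $\alpha$ is bounded, we can pass to the limit in $L^1(\mathrm dt\otimes\lambda)$.
\end{proof}

\section{Existence of a weak solution}

The product of $1-\alpha$ with the singular part of the pressure is defined by mollification, as in \cite{LM,PZ}.

\begin{mydef}\label{Def}
We call $(\alpha,n,u,\Pi)$ a bounded energy weak solution to \eqref{LG}, \eqref{IBC} if the following holds with $\rho=\rho_L\alpha+n$.
\begin{enumerate}
\item We have $\alpha,n\in C_w([0,T];L^\gamma(\Omega))$, $0\le\alpha\le1$, $n\ge0$ and $u\in L^2(0,T;W^{1,2}_0(\Omega))$. The pressure $\Pi$ is a nonnegative Radon measure on $[0,T)\times\Omega$, with Lebesgue decomposition $\Pi=p\,\mathrm dx\,\mathrm dt+\Pi^s$.
\item For $z=\alpha$ and $z=n$, all $t\in[0,T]$ and all $\psi\in C^1([0,T]\times\mathbb R^3)$,
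\[
\int_\Omega z\psi(t)-\int_\Omega z_0\psi(0)=\int_0^t\int_\Omega z(\tder\psi+u\cdot\nabla\psi).
\]
\item For all $\Phi\in C_c^\infty([0,T)\times\Omega;\mathbb R^3)$,
\begin{equation}\label{Mom}
\int_{Q_T}\Bigl(\rho u\cdot\tder\Phi+\bigl(\rho u\otimes u-\bS(\alpha,\nabla u)\bigr):\nabla\Phi\Bigr)+\int\dvr\Phi\,\mathrm d\Pi=-\int_\Omega m_0\cdot\Phi(0).
\end{equation}
\item The closure relation holds in the form
\begin{gather}
n=(1-\alpha)p^{1/\gamma}\quad\text{a.e. in }Q_T,\label{Clo1}\\
\lim_{\eps\to0}\int\varphi\,(1-[\alpha]_\eps)\,\mathrm d\Pi^s=0\quad\text{for all }\varphi\in C_c([0,T)\times\Omega).\label{Clo2}
\end{gather}
\item For a.a. $t\in(0,T)$,
\begin{equation}\label{En}
\int_\Omega\Bigl(\frac12\rho|u|^2+H(\alpha,n)\Bigr)(t)+\int_0^t\int_\Omega\bS(\alpha,\nabla u):\nabla u\le E_0 .
\end{equation}
\end{enumerate}
\end{mydef}

One returns to \eqref{Orig} by setting $\rho_G=p^{1/\gamma}$. Condition \eqref{Clo2} confines the singular part of the pressure to the pure liquid. Our results are the following.

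\begin{theorem}\label{Thm:Ex}
Under the hypotheses of Section~\ref{Sec:Hyp}, problem \eqref{LG}, \eqref{IBC} has a bounded energy weak solution. Both of its continuity equations hold in the renormalized sense.
\end{theorem}

\begin{theorem}\label{Thm:Sep}
Under the hypotheses of Section~\ref{Sec:Hyp}, every bounded energy weak solution satisfies $\dvr u=0$ a.e. in $\{\alpha=1\}$ and has the following properties.
\begin{enumerate}
\item Let $\alpha_0$ be the indicator of a measurable set on which $n_0=0$. Then the fluids stay separated. More precisely, $\chi=1_{\{\alpha>0\}}$ is a weak solution of $\tder\chi+u\cdot\nabla\chi=0$ with $\chi(0)=\alpha_0$, and
\[
\chi n=0,\qquad(1-\chi)(p-n^\gamma)=0,\qquad(\chi-\alpha)p=0\quad\text{a.e. in }Q_T.
\]
\item Let $m_0=\rho_0u_0$, where $u_0\in W^{1,2}_0(\Omega)$ and $\dvr u_0\ge0$ a.e. in $\{\alpha_0=1\}$. Then $\Pi(\{0\}\times\Omega)=0$, and $\rho u(t)\rightharpoonup m_0$ in $L^\sigma(\Omega)$ as $t\to0$ outside a null set.
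\end{enumerate}
\end{theorem}

\begin{remark}
In Theorem~\ref{Thm:Sep}(1) we have $\alpha=\chi$ wherever $p>0$. Apart from cavitation at zero pressure, the solution thus describes an incompressible fluid with viscosity $\mu(1)$ and a gas with viscosities $\mu(0),\eta(0)$, separated by a material interface. Surface tension and liquids under tension are not covered. The range $\gamma>\frac32$ is that of \cite{FNP} and does not include $\gamma=\frac75$. For one fluid with constant viscosities it was recently enlarged in \cite{HPZ,LZ}; we do not extend those estimates to \eqref{LG}.
\end{remark}

\section{Proof of Theorem~\ref{Thm:Ex}}

\subsection{Approximation of the initial data}
For $k\in\mathbb N$ we define on $\T$
\[
(\alpha_{0,k},n_{0,k},m_{0,k})=\bigl(1-\tfrac1k\bigr)[(\alpha_0,n_0,m_0)]_{1/k}+\tfrac1k\bigl(\tfrac12,1,0\bigr),\qquad v_{0,k}=\frac{m_{0,k}}{\rho_L\alpha_{0,k}+n_{0,k}}.
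\]
These functions are smooth, $0<\alpha_{0,k}<1$ and $n_{0,k}>0$. The triple converges to $(\alpha_0,n_0,m_0)$ in $L^\gamma\times L^\gamma\times L^\sigma$. By Jensen's inequality its energy $E_{0,k}$ on $\T$ is at most $E_0+c/k$.

\subsection{The relaxed system and its global solvability}
We introduce a second velocity $v$ that carries the momentum and relaxes to $u$. With $p=P(\alpha,n)$ and $\bS=\bS([\alpha]_{1/k},\nabla u)$ we consider in $\Q$ the system
\begin{equation}\label{App}
\begin{gathered}
\tder\alpha+\dvr(\alpha u)=0,\qquad\tder n+\dvr(nu)=0,\qquad\tder v+u\cdot\nabla v=k(u-v),\\
k\rho(u-v)+k1_{\T\setminus\Omega}\,u+\nabla p=\dvr\bS .
\end{gathered}
\end{equation}
The term with $1_{\T\setminus\Omega}$ is the usual penalization of the no slip condition.

\begin{lemma}\label{Lem:App}
System \eqref{App} has a solution with the data $(\alpha_{0,k},n_{0,k},v_{0,k})$ such that
\[
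\alpha,n,v\in L^\infty(0,T;W^{1,4})\cap W^{1,\infty}(0,T;L^4),\qquad u\in L^\infty(0,T;W^{2,4}),
\]
and $\alpha$, $1-\alpha$, $n$ have positive lower bounds. For all $t\in[0,T]$,
\begin{equation}\label{EnK}
\int_\T\Bigl(\frac12\rho|v|^2+H(\alpha,n)\Bigr)(t)+\int_0^t\int_\T\Bigl(\bS:\nabla u+k\rho|u-v|^2+k1_{\T\setminus\Omega}|u|^2\Bigr)=E_{0,k}.
\end{equation}
\end{lemma}

\begin{proof}
In this proof the constants may depend on $k$.

\emph{Local existence.} Let $(\alpha,n,v)\in W^{1,4}(\T)$ with $0<\alpha<1$ and $n>0$. The last equation in \eqref{App} is a linear elliptic system for $u$ with Lipschitz principal coefficients. It is coercive, since $\int_\T\bS:\nabla u\ge\mu_0\|\nabla u\|_2^2$. Its solution satisfies
\begin{equation}\label{Ell}
\|u\|_{W^{1,4}}\le c(\|p\|_4+\|\rho v\|_4),\qquad\|u\|_{W^{2,4}}\le c(\|\nabla p\|_4+\|\rho v\|_4),
\end{equation}
where $c$ depends on $\|\rho\|_\infty$. Consider states in a bounded subset of $W^{1,4}$ for which $\alpha$, $1-\alpha$, $n$ have a common positive lower bound. By the energy estimate, the map $(\alpha,n,v)\mapsto u$ is Lipschitz on this set from $L^2$ to $W^{1,2}$.

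Now iterate: compute $u$ from the current state and solve the three linear transport equations for the next state. As $W^{2,4}\subset W^{1,\infty}$, the iterates stay in a set of the above kind for a short time. The difference of two iterates solves transport equations whose sources are bounded in $L^2$ by $c\|u_1-u_2\|_{W^{1,2}}$, where $u_1,u_2$ are the two velocities. So the iteration contracts in $L^\infty_tL^2_x$ on a short interval. The resulting solution can be continued as long as it stays in a set of the above kind.

\emph{Energy.} The continuity equations give $\tder H+\dvr(Hu)+p\dvr u=0$. We test the equation for $v$ by $\rho v$ and the elliptic system by $u$ to get \eqref{EnK}. In particular $u$ is bounded in $L^2_tW^{1,2}_x$. The ratio $n/\alpha$ is transported, so $c^{-1}\alpha\le n\le c\alpha$ and $\rho\le c$. From $\frac{\mathrm d}{\mathrm dt}\|\rho^{1/4}v\|_4\le k\|\rho^{1/4}u\|_4$ we get $\|\rho v\|_4\le c$. Moreover $np^\kappa=(\gamma-1)H$, and $p\le c$ where $\alpha\le\frac12$. Hence
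\begin{equation}\label{Interp}
\int_\T p^\kappa\le c,\qquad\|p\|_4\le c\|p\|_\infty^{1-\kappa/4}.
\end{equation}

\emph{Bound on the pressure.} We use the maximum principle, as is done for the semi-stationary system in \cite[Chapter 8]{Lions}. Let $F=\nu([\alpha]_{1/k})\dvr u-p$. The elliptic system and \eqref{Ell} give
\[
\bigl\|\nabla F-\curl\bigl(\mu([\alpha]_{1/k})\curl u\bigr)\bigr\|_4\le c(1+\|p\|_4).
\]
By the Helmholtz decomposition, \eqref{Ell}, the embedding $W^{1,4}\subset L^\infty$ and \eqref{Interp},
\[
\|F\|_\infty+\|\curl u\|_\infty\le c\bigl(1+\|p\|_\infty^{1-\kappa/4}\bigr).
\]
On the other hand,
\[
\tder p+u\cdot\nabla p=-\frac{\gamma p\dvr u}{1-\alpha}=-\frac{\gamma p\,(p+F)}{(1-\alpha)\,\nu([\alpha]_{1/k})}.
\]
So the supremum of $p$ up to time $t$ is at most the larger of $\|p(0)\|_\infty$ and the supremum of $|F|$ up to time $t$. It follows that $p$, $F$, $\dvr u$ and $\curl u$ are bounded. Therefore $\alpha$, $n$ and $1-\alpha=np^{-1/\gamma}$ have positive lower bounds.

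\emph{Gradients.} Let $Y=\|\nabla\alpha\|_4+\|\nabla n\|_4$. By \eqref{Ell} we have $\|u\|_{W^{2,4}}\le c(1+Y)$. The logarithmic inequality of Beale--Kato--Majda type \cite{BKM},
\[
\|\nabla u\|_\infty\le c(1+\|\dvr u\|_\infty+\|\curl u\|_\infty)\log(e+\|u\|_{W^{2,4}}),
\]
and the differentiated continuity equations give $\dot Y\le c(1+Y)\log(e+Y)$. Thus $Y$ is bounded, and then so is $\|v\|_{W^{1,4}}$. The solution therefore reaches the time $T$.
\end{proof}

\subsection{Estimates independent of $k$}
We denote the solution by $(\alpha_k,n_k,v_k,u_k)$ and set
\[
m_k=\rho_kv_k,\qquad\Sigma_k=\bS_k-p_k\mathbb I,\qquad D_k=\tder+u_k\cdot\nabla .
\]
By \eqref{EnK}, the sequences $n_k$, $m_k$, $u_k$ are bounded in $L^\infty_tL^\gamma_x$, $L^\infty_tL^\sigma_x$, $L^2_tW^{1,2}_x$ respectively. Hence $m_k\otimes u_k$ is bounded in $L^2_tL^r_x$ for some $r>1$. Also,
\begin{equation}\label{Small}
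m_k-\rho_ku_k\to0\text{ in }L^1(\Q),\qquad 1_{\T\setminus\Omega}\,u_k\to0\text{ in }L^2(\Q).
\end{equation}
For $\Phi\in W^{1,2}(\Q;\mathbb R^3)$ vanishing outside $Q_T$, system \eqref{App} gives
\begin{equation}\label{MomK}
\int_\Q\Sigma_k:\nabla\Phi=\int_\Q m_k\cdot D_k\Phi+\int_\T m_{0,k}\cdot\Phi(0)-\int_\T m_k(T)\cdot\Phi(T).
\end{equation}

To estimate the pressure, take $\phi\in C_c^\infty(\Omega)$ with $0\le\phi\le1$ and $\int\phi>\int\alpha_0$. By conservation of mass, $c_k(t)=\int\phi\alpha_k(t)/\int\phi$ stays below a constant $c_0<1$ for large $k$. Let $\mathcal B$ be the Bogovskii operator on $\Omega$. For $1<q<\infty$ it maps $L^q$ functions of zero mean boundedly into $W^{1,q}_0$, and $\|\mathcal B\dvr g\|_q\le c\|g\|_q$ for compactly supported $g$ \cite[Section 10.5]{FN}. For $\Phi=\mathcal B(\phi(\alpha_k-c_k))$ we have
\[
\tder\Phi=-\mathcal B\dvr(\phi\alpha_ku_k)+\mathcal B(\alpha_ku_k\cdot\nabla\phi-\dot c_k\phi).
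\]
Thus $\Phi$ is bounded in every $L^\infty_tW^{1,q}_x$ and $\tder\Phi$ is bounded in $L^2_tL^6_x$. Now \eqref{MomK} bounds $\int_\Q\phi p_k(\alpha_k-c_k)$, while \eqref{EnK} bounds $\int_\Q\phi p_k(1-\alpha_k)$. Adding the two and using $1-c_k\ge1-c_0$, we obtain
\begin{equation}\label{PL1}
\int_0^T\int_Kp_k\le c(K)\quad\text{for every compact }K\subset\Omega .
\end{equation}

\subsection{Convergences as $k\to\infty$}
We need the limits of uncountably many sequences, so all limits in $k$ are taken along a fixed free ultrafilter. Every sequence in a compact metrizable set then has a limit. Any countable family of such limits is attained along one ordinary subsequence, which lets us use sequential results.

If $z_k$ is bounded in $L^\infty_tL^\gamma_x$ and solves the continuity equation with the velocity $u_k$, then it converges in $C_w([0,T];L^\gamma)$ and in $C([0,T];W^{-1,2})$. Thus
\[
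(\alpha_k,n_k)\to(\alpha,n)\text{ in }C_w([0,T];L^\gamma(\T)),\qquad u_k\rightharpoonup u\text{ in }L^2(0,T;W^{1,2}(\T)),
\]
and $\alpha,n$ are densities with the initial values $\alpha_0,n_0$. By \eqref{Small} we have $m_k\rightharpoonup m=\rho u$ and $u\in L^2(0,T;W^{1,2}_0(\Omega))$. Consequently $\alpha=n=0$ outside $\Omega$. By \eqref{PL1}, $p_k$ converges weakly$^*$ on $[0,T)\times\Omega$ to a measure $\Pi=p\,\mathrm dx\,\mathrm dt+\Pi^s$, where $p\in L^1((0,T)\times K)$ for compact $K\subset\Omega$. This proves items (1) and (2) of Definition~\ref{Def}.

Let $\varphi\in C_c^\infty([0,T)\times\Omega)$. By \eqref{MomK} and \eqref{PL1}, $\tder(\varphi m_k)$ is bounded in $L^1_tW^{-3,2}_x$. Since $\sigma>\frac65$, the space $L^\sigma$ embeds compactly into $W^{-1,q_0}$ for some $q_0>2$. The Aubin--Lions--Simon lemma \cite[Corollary 4]{Si} gives the first of the convergences
\begin{equation}\label{mStrong}
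\varphi m_k\to\varphi m\text{ in }L^2(0,T;W^{-1,q_0}(\T)),\qquad\varphi m_k\otimes u_k\rightharpoonup\varphi\rho u\otimes u\text{ in }L^1(\Q),
\end{equation}
and the second follows from the first.

\subsection{Sequences with bounded material derivative}
Let $\mathcal A$ be the set of sequences $\xb=(b_k)$ with $b_k\in L^\infty(0,T;W^{1,4}(\T))$ and $\tder b_k\in L^2(\Q)$ such that
\[
\sup_k\|b_k\|_{L^\infty_tL^q_x}<\infty\ \text{ for all }q<\infty,\qquad\sup_k\|D_kb_k\|_{L^2_tL^r_x}<\infty\ \text{ for all }r<2 .
\]
This is an algebra, closed under composition with Lipschitz functions. It contains the smooth functions of $(t,x)$ as constant sequences, and also $(\alpha_k)$ and $(\log(1+n_k))$.

For $\xb\in\mathcal A$ the sequence $h_k=\tder b_k+\dvr(b_ku_k)$ is bounded in $L^2_tL^r_x$ for all $r<2$. Lemma~\ref{Lem:Com}(1),(2) then shows that $(R_{ij}b_k)$ and $([b_k]_{1/k})$ belong to $\mathcal A$. By the Arzel\`a--Ascoli theorem,
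\begin{equation}\label{ACw}
b_k\to\bar b\text{ in }C_w([0,T];L^q)\text{ for all }q<\infty,\qquad h_k\rightharpoonup\tder\bar b+\dvr(\bar bu)\text{ in }L^2_tL^r_x\text{ for }r<2.
\end{equation}

Let $\mathcal A_b\subset\mathcal A$ consist of the uniformly bounded sequences. By the Gelfand theorem, its closure in the norm $\sup_k\|b_k\|_{L^\infty(\Q)}$ is isomorphic to $C(X)$ for a compact Hausdorff space $X$. The isomorphism respects composition with continuous functions. We define a Radon measure $\mathfrak m$ on $X$ by
\[
\int_X\xb\,\mathrm d\mathfrak m=\lim_k\int_\Q b_k .
\]
By truncation, each $\xb\in\mathcal A$ defines an element of all $L^q(X)$, $q<\infty$, with the norm $\lim_k\|b_k\|_{L^q(\Q)}$. This identification respects sums and products.

The inclusion $C(\overline\Q)\subset C(X)$ gives a continuous map $\pi:X\to\overline\Q$ that sends $\mathfrak m$ to the Lebesgue measure. We identify $L^1(\Q)$ with a subspace of $L^1(X)$ through $\pi$, and denote by $\E$ the conditional expectation onto it. Then $\E\xb=\bar b$ for $\xb\in\mathcal A$. A relation holds \emph{over} a set $A\subset\Q$ if it holds a.e. in $\pi^{-1}(A)$. We write
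\[
\tilde\xb=\xb-\E\xb,\qquad\nn{\xb}_q=(\E|\xb|^q)^{1/q},\qquad\nn\xb=\nn\xb_2 .
\]
The last two quantities are functions of $(t,x)$. For $\xb\in\mathcal A$ we have $\tilde\xb=0$ exactly when $b_k$ converges strongly in $L^2(\Q)$.

The map $(b_k)\mapsto(R_{ij}b_k)$ extends to an operator $\hat R_{ij}$ on $L^q(X)$, $2\le q<\infty$, of norm at most $cq$. It is selfadjoint on $L^2(X)$, agrees with $R_{ij}$ on $L^2(\Q)$ and commutes with $\E$. We set $\xR_{ij}\xb=\hat R_{ij}\tilde\xb$.

\begin{lemma}\label{Lem:R}
The operators $\xR_{ij}$ commute with multiplication by functions from $L^\infty(\Q)$. The product $\xR_{ij}\xR_{lm}$ is symmetric in all four indices, and
\[
\E\xR_{ij}\xb=0,\qquad\xR_{ii}\xb=\tilde\xb,\qquad\E[\xf\,\xR_{ij}\xb]=\E[\xb\,\xR_{ij}\xf],\qquad\nn{\xR_{ij}\xb}_q\le cq\nn\xb_q .
\]
\end{lemma}

\begin{proof}
Let $\xb\in\mathcal A$ and let $\varphi$ be smooth. The commutator of $R_{ij}$ and $\varphi$ is bounded from $W^{-1,2}$ to $L^2$. By \eqref{ACw}, $R_{ij}(\varphi b_k)-\varphi R_{ij}b_k$ converges strongly in $L^2(\Q)$, which means that $\xR_{ij}(\varphi\xb)=\varphi\xR_{ij}\xb$. Density and bounded a.e. approximation extend this to $\xb\in L^2(X)$ and $\varphi\in L^\infty(\Q)$.

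The function $b_k-R_{ii}b_k$ is the spatial mean of $b_k$, which converges strongly. Hence $\xR_{ii}\xb=\tilde\xb$. The symmetry is inherited from $R_{ij}R_{lm}$, and $\E\xR_{ij}=0$ is clear. The last two relations hold in integrated form. They become pointwise when $\xb$ is multiplied by indicators of measurable subsets of $\Q$.
\end{proof}

Thanks to this lemma, functions of $(t,x)$ behave as constants in the computations below. If such a function is unbounded, we work over the sets where it is bounded.

We call $\xW\in L^2(X;\mathbb R^{3\times3})$ \emph{potential} if $\xW_{ij}=\xR_{jl}\xW_{il}$. Examples are $\xR\xb=(\xR_{ij}\xb)$ and $(\xR_{jl}\xZ_{il})$ for any matrix field $\xZ$. If $\xW$ and $\xZ$ are potential, Lemma~\ref{Lem:R} gives
\begin{equation}\label{Pot}
\E\xW=0,\qquad\xR:\xW=\tr\xW,\qquad\E[\xZ:\xW^\top]=\E[\tr\xZ\,\tr\xW],
\end{equation}
where $\xR:\xW$ means $\xR_{ij}\xW_{ij}$.

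Let $(F_k)$ be any bounded sequence in $L^2(\Q)$. Its \emph{slow part} is the function $\mathsf F\in L^2(X)$ determined by
\[
\int_X\xb\,\mathsf F\,\mathrm d\mathfrak m=\lim_k\int_\Q b_kF_k\quad\text{for all }\xb\in\mathcal A .
\]
The weak limit of $F_k$ is $\E\mathsf F$. The slow part of $(R_{ij}F_k)$ is $\hat R_{ij}\mathsf F$, and that of $(b_kF_k)$ is $\xb\mathsf F$ if $\xb\in C(X)$.

\subsection{Almost compactness and the constraint}
Let $\xa=(\alpha_k)$ and $\xa^*=([\alpha_k]_{1/k})$, and define $\xn$ by $\log(1+\xn)=(\log(1+n_k))$. Let $\xG$ and $\xS$ be the slow parts of $\nabla u_k$ and $\bS_k$. We put
\[
\xd=\tr\xG,\qquad d=\E\xd=\dvr u,\qquad V=\nn{\tilde\xa}^2 .
\]
If $\beta$ is continuous with at most linear growth, truncation and the $L^\gamma$ bound show that $\beta(\alpha_k,n_k)\rightharpoonup\E\beta(\xa,\xn)$.

We have $\xS=\bS(\xa^*,\xG)$. The field $\tilde\xG$ is potential, because $\partial_j=R_{jl}\partial_l$. We split
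\[
\bS(\xa^*,\cdot)=\bS_0+\bS_1,\qquad\bS_0=\bS(\alpha,\cdot),
\]
and from now on write $\nu=\nu(\alpha)$. Since $\E\xa^*=\alpha$ and $[\alpha_k]_{1/k}^2\le[\alpha_k^2]_{1/k}$, we have $\nn{\xa^*-\alpha}^2\le V$. As $\mu,\eta$ are Lipschitz and $|\xa^*-\alpha|\le1$,
\begin{equation}\label{S1}
\nn{\bS_1}_r\le cV^{1/r}\quad\text{for all }r\ge2,
\end{equation}
with $c$ independent of $r$. For potential $\xW$, \eqref{Pot} gives
\begin{equation}\label{Korn}
\xR:\bS_0\xW=\nu\tr\xW,\qquad\E[\bS(\xa^*,\xW):\xW]\ge\mu_0\nn\xW^2 .
\end{equation}
For the inequality, note that $\bS(\xa^*,\xW):\xW\ge\mu_0\bigl(|\xW|^2+\xW:\xW^\top-\frac23(\tr\xW)^2\bigr)$ pointwise.

\begin{lemma}\label{Lem:AC}
\begin{enumerate}
\item Over $\{\alpha>0\}$ we have $\xn=s\xa$, where $s=n/\alpha$.
\item We have $\xn=0$ and $\xd=0$ a.e. in $\{\xa=1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $z_k=|(\alpha_k,n_k)|$ solves the continuity equation with the velocity $u_k$. Its limit $z=\E|(\xa,\xn)|$ is therefore a density with $z(0)=|(\alpha_0,n_0)|$. Lemma~\ref{Lem:Traj}(1), applied to $z$ and to $n$, gives $z=|(\alpha,n)|=|\E(\xa,\xn)|$ in $\{\alpha>0\}$. Equality in the triangle inequality forces $(\xa,\xn)$ to be a multiple of $(\alpha,n)$, which is (1).

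The function $H$ is an increasing limit of bounded continuous functions. So \eqref{EnK} gives $H(\xa,\xn)\in L^1(X)$, and $\xn=0$ where $\xa=1$. Next, $D_k\alpha_k^N=-N\alpha_k^N\dvr u_k$ for $N\in\mathbb N$. Multiplying by $\xb\in\mathcal A_b$ and integrating by parts, we get $|\int_X\xb\,\xa^N\xd\,\mathrm d\mathfrak m|\le c(\xb)/N$. We let $N\to\infty$ and use the density of $\mathcal A_b$ in $L^2(X)$.
\end{proof}

\subsection{Derivation of the tensor flux identity}
Over $Q_T$ we define
\[
\pp=p+\xR:\xS,\qquad\text{so that}\qquad\E\pp=p,\qquad\tilde\pp=\xR:\xS .
\]
Note that $\tilde\pp$ is square integrable, although $p$ is only locally integrable.

\begin{lemma}\label{Lem:Flux}
For every potential $\xW$,
\begin{equation}\label{Cell}
\E[\xS:\xW]=\E[\tilde\pp\,\tr\xW]\quad\text{a.e. in }Q_T .
\end{equation}
Moreover, \eqref{Clo2} holds, and over $Q_T$
\begin{equation}\label{pP}
\pp=P(\xa,\xn)\quad\text{where }\xa<1 .
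\end{equation}
\end{lemma}

\begin{proof}
Let $\xb\in\mathcal A$ and $\varphi\in C_c^\infty([0,T)\times\Omega)$, and fix $i$ and $l$. We use in \eqref{MomK} the field whose $i$-th component is $\varphi U_lb_k$ and whose other components vanish. With $f_k=\varphi m_{k,i}$ and $\tder U_lb_k=U_lh_k-R_{jl}(b_ku_{k,j})$ we get
\begin{equation}\label{Test}
\begin{split}
\int_\Q\varphi\,\Sigma_{k,ij}R_{jl}b_k={}&\int_\T f_k(0)U_lb_k(0)+\int_\Q(m_{k,i}D_k\varphi-\Sigma_{k,ij}\partial_j\varphi)U_lb_k\\
&-\int_\Q h_kU_lf_k+\int_\Q u_{k,j}\bigl(f_kR_{jl}b_k-b_kR_{jl}f_k\bigr).
\end{split}
\end{equation}
Each term on the right converges to the same expression formed with the limits. In the first two terms $U_lb_k$ converges uniformly by \eqref{ACw}, and the other factor converges weakly$^*$ as a measure. In the third term $U_lf_k$ converges strongly in $L^2_tL^{q_0}_x$ by \eqref{mStrong}, and $q_0>2$. For the last term we pass to a subsequence along which $f_k(t)$ converges weakly in $L^\sigma$ for a.a. $t$. By Lemma~\ref{Lem:Com}(3), the bracket then converges weakly in some $L^r$ with $r>\frac65$ for a.a. $t$, and it is bounded there uniformly in $t$. Hence it converges strongly in $L^2_tW^{-1,2}_x$.

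We apply this to $\xb^\eps=\xb-[\bar b]_\eps\in\mathcal A$, whose weak limit is $\bar b^\eps=\bar b-[\bar b]_\eps$. As $\eps\to0$, we have $\bar b^\eps\to0$ in every $L^q(\Q)$, $q<\infty$, and $U_l\bar b^\eps\to0$ uniformly. By Lemma~\ref{Lem:Com}(2), also $\tder\bar b^\eps+\dvr(\bar b^\eps u)\to0$ in $L^2_tL^r_x$ for $r<2$. So the limit of the right hand side of \eqref{Test} for $\xb^\eps$ tends to zero with $\eps$. The viscous part of the left hand side has the limit $\int_X\varphi\,\xS_{ij}\hat R_{jl}\xb^\eps\,\mathrm d\mathfrak m$, and $\hat R_{jl}\xb^\eps\to\xR_{jl}\xb$ in $L^2(X)$. With $\xZ_{il}=\xR_{jl}\xS_{ij}$ we obtain
\begin{equation}\label{Flux}
\int_X\varphi\,\xb\,\xZ_{il}\,\mathrm d\mathfrak m=\lim_{\eps\to0}\lim_k\int_\Q\varphi\,p_kR_{il}(b_k-[\bar b]_\eps).
\end{equation}
The right hand side is symmetric in $i,l$. Thus the potential field $\xZ$ is symmetric over $Q_T$, and its trace is $\tilde\pp$. Identity \eqref{Cell} follows from \eqref{Pot}, since
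\[
\E[\xS:\xW]=\E[\xS_{ij}\xR_{jl}\xW_{il}]=\E[\xZ:\xW]=\E[\xZ:\xW^\top].
\]

The spatial mean of $b_k-[\bar b]_\eps$ tends to zero uniformly in $t$. So the trace of \eqref{Flux} reads
\begin{equation}\label{Trace}
\lim_k\int_\Q\varphi\,b_kp_k=\lim_{\eps\to0}\int\varphi\,[\bar b]_\eps\,\mathrm d\Pi+\int_\Q\varphi\,\E[\xb\tilde\pp].
\end{equation}
The left hand side is finite by \eqref{Test} and \eqref{PL1}.

For $\xb\in\mathcal A_b$ let $\Pi_\xb$ be the weak$^*$ limit of $b_kp_k$. Since $[\bar b]_\eps p\to\bar bp$ in $L^1_{\rm loc}$, \eqref{Trace} shows that
\begin{equation}\label{Dec}
\Pi_\xb=\E[\xb\pp]\,\mathrm dx\,\mathrm dt+\lim_{\eps\to0}[\bar b]_\eps\Pi^s .
\end{equation}
The last measure is bounded in absolute value by a multiple of $\Pi^s$. Hence \eqref{Dec} is the Lebesgue decomposition of $\Pi_\xb$.

Let $\beta\in C_c^1([0,1)\times[0,\infty))$. The sequences $\beta(\alpha_k,n_k)$ and $(\beta P)(\alpha_k,n_k)$ belong to $\mathcal A_b$. Applying \eqref{Dec} to $\xb\beta(\xa,\xn)$, we get $\E[\xb\beta(\xa,\xn)(\pp-P(\xa,\xn))]=0$ for all $\xb\in\mathcal A_b$. This proves \eqref{pP}.

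Finally, we take $b_k=\log(1+n_k)$ and $\varphi\ge0$ in \eqref{Trace}. Along a subsequence, $\int_\Q\varphi p_k\log(1+n_k)\le c$. The integral of $\varphi(1-\alpha_k)p_k$ is then at most $c/\log M$ over $\{n_k>M\}$. By \eqref{PL1} it is at most $c/M$ over $\{1-\alpha_k<1/M\}$. Outside these sets $p_k\le M^{2\gamma}$. Thus $\varphi(1-\alpha_k)p_k$ is equi-integrable and $\Pi_{1-\xa}$ has no singular part. By \eqref{Dec} this is \eqref{Clo2}.
\end{proof}

\subsection{Strong convergence of $\alpha_k$}
We show that $V=0$. This is clear where $\alpha=0$, so it suffices to prove it along $\lambda$-a.a. curves $\xi$, where $\lambda=\lambda_\alpha$. By Fubini's theorem, a relation valid a.e. in $\{\alpha>0\}$ holds at a.a. times along $\lambda$-a.a. curves.

Let $\beta\in C^1([0,1])$ or $\beta(a)=a\log a$. By \eqref{ACw}, the function $\E\beta(\xa)$ satisfies \eqref{bEq} with $h=-\E[(\xa\beta'(\xa)-\beta(\xa))\xd]$ and the initial datum $\beta(\alpha_0)$. We evaluate all functions at $(t,\xi(t))$ and use the absolutely continuous representatives from Lemma~\ref{Lem:Traj}(2). Then
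\begin{equation}\label{ODE}
\dot\alpha=-\alpha d,\qquad\alpha\frac{\mathrm d}{\mathrm dt}\frac{\E\beta(\xa)}\alpha=-\E\bigl[(\xa\beta'(\xa)-\beta(\xa))\xd\bigr].
\end{equation}
We use this for countably many $\beta$ only.

Along $\lambda$-a.a. curves the following holds.
\begin{itemize}
\item The functions $|\nabla u|$, $\nn\xG$ and $\nn{\tilde\pp}$ are square integrable in time.
\item The function $\alpha$ has a positive lower bound, by \eqref{ODE}.
\item The ratio $s=n/\alpha$ is constant, by Lemma~\ref{Lem:Traj}(1).
\item By Hardy's inequality, $|u|/\dist(\cdot,\partial\Omega)$ is integrable in time. So the curve stays in a compact subset of $\Omega$, and hence $p$ is integrable in time.
\end{itemize}
We fix such a curve. Constants $C$ may depend on $s$ and on the lower bound of $\alpha$. Let $y=\E[\xa\log\xa]/\alpha-\log\alpha$. From \eqref{ODE} and $(a\log a)''\ge1$ we get
\begin{equation}\label{yEq}
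\alpha\dot y=-\E[\tilde\xa\,\tilde\xd],\qquad y(0)=0,\qquad V\le2y .
\end{equation}

\subsubsection{Trajectories with $s=0$}
Here $\pp=0$ where $\xa<1$, by Lemma~\ref{Lem:AC}(1) and \eqref{pP}. By \eqref{Korn},
\begin{equation}\label{pd}
\pp=p+\nu(\xd-d)+\xf,\qquad\xf=\xR:\bS_1\xG .
\end{equation}
To estimate $\xf$, we compare $\xG$ with the field that one would obtain for $\xf=0$. Put
\[
\xd_0=\Bigl(d-\frac p\nu\Bigr)1_{\{\xa<1\}},\qquad\xG_0=\nabla u+\xR\xd_0,\qquad\xW=\xG-\xG_0,\qquad\xe=\xd-\xd_0 .
\]
The field $\xW$ is potential and $\tr\xW=\tilde\xe$. By \eqref{pd}, $\nu\xe+\xf=0$ where $\xa<1$. By Lemma~\ref{Lem:AC}(2), $\xe=0$ where $\xa=1$. Hence $(\nu\xe+\xf)\xe=0$.

We insert $\xS=\bS(\xa^*,\xW)+\bS_1\xG_0+\bS_0\xG_0$ in \eqref{Cell}. By the symmetry of $\bS_0$ and \eqref{Korn}, $\E[\bS_0\xG_0:\xW]=\nu\E[\xd_0\tilde\xe]$. As $\E\xf=0$, we find
\[
\E[\bS(\xa^*,\xW):\xW]+\E[\bS_1\xG_0:\xW]=\E[(\nu\xe+\xf)\tilde\xe]=-\nu(\E\xe)^2\le0 .
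\]
Thus $\mu_0\nn\xW\le\nn{\bS_1\xG_0}$, and so $\nn\xf\le c\nn{\bS_1\xG_0}$. H\"older's inequality, \eqref{S1} and Lemma~\ref{Lem:R} give, for every integer $q\ge3$,
\[
\nn\xf\le cV^{\frac12-\frac1q}\nn{\xG_0}_q\le cq\,V^{\frac12-\frac1q}(p+|\nabla u|).
\]
Where $V>0$ we take $q$ comparable to $\log(e/V)$. Since $\E[\tilde\xa\,\pp]=(1-\alpha)p\ge0$, relations \eqref{yEq} and \eqref{pd} yield
\[
\nu\alpha\dot y\le\E[\tilde\xa\,\xf]\le c(p+|\nabla u|)\,V\log\frac eV .
\]
The function $V\log(e/V)$ increases on $[0,1]$, and $V\le\min\{2y,1\}$. Osgood's lemma gives $y=0$.

\subsubsection{Trajectories with $s>0$}
Now Lemma~\ref{Lem:AC} and \eqref{pP} give $\xa<1$ and $\pp=(s\xa/(1-\xa))^\gamma$ at a.a. times. We cannot exclude that $\alpha$ reaches $1$ on a null set of times, so the estimates must be uniform as $\alpha\to1$. The mean gas volume per unit volume of liquid is $w=(1-\alpha)/\alpha$, and $\alpha\dot w=d$. We compare $w$ with the volume that corresponds to the mean internal energy.

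For $\delta\in\{0,1,\frac12,\frac13,\dots\}$ define
\[
J_\delta(a)=\Bigl(\frac a{1-a+\delta a}\Bigr)^\gamma,\qquad\beta_\delta(a)=aJ_\delta(a)^\kappa,\qquad w_\delta=\Bigl(\frac{\E\beta_\delta(\xa)}\alpha\Bigr)^{-\frac1{\gamma-1}},\qquad\xx_\delta=w_\delta^\gamma J_\delta(\xa).
\]
For $\delta=0$ we write $w_*$ and $\xx$. Since $s^\gamma\beta_0(\xa)=(\gamma-1)H(\xa,\xn)$, we have $w_*>0$ at a.a. times. The function $\beta_\delta$ is convex, so $w_\delta\le w+\delta$. With $p_*=(s/w_*)^\gamma$ we therefore have
\begin{equation}\label{pStar}
\xx=\frac\pp{p_*},\qquad\mathcal N:=w-w_*\ge0,\qquad1+\frac1{w_*}\le Cp_* .
\end{equation}

\emph{Step 1: the distance of $\xx_\delta$ from $1$.} By the definition of $w_\delta$,
\begin{equation}\label{Norm}
\E[\xa(\xx_\delta^\kappa-1)]=0 .
\end{equation}
Let $\bar x=\E\xx_\delta$. From $x\ge1+(x^\kappa-1)/\kappa$ and \eqref{Norm} we get $\bar x\ge\E[\xa\xx_\delta]\ge\alpha$. For $\delta=0$ this means
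\begin{equation}\label{pStar2}
p_*\le Cp .
\end{equation}
Next, \eqref{Norm} and $|x^\kappa-\bar x^\kappa|\le\bar x^{\kappa-1}|x-\bar x|$ give $\alpha|\bar x-\bar x^{1-\kappa}|\le\nn{\tilde\xx_\delta}$. For $\bar x\ge\alpha$ one has $|\bar x-\bar x^{1-\kappa}|\ge\kappa\alpha|\bar x-1|$. Moreover, $J_\delta=(J_0^{-1/\gamma}+\delta)^{-\gamma}$ is a $1$-Lipschitz function of $J_0$, so its variance does not exceed that of $J_0$. Hence
\begin{equation}\label{xOne}
\nn{\xx_\delta-1}\le C\nn{\tilde\xx_\delta}\le C\Bigl(\frac{w_\delta}s\Bigr)^\gamma\nn{\tilde\pp}.
\end{equation}

\emph{Step 2: the equation for $\mathcal N$.} For $\delta>0$ we have $\beta_\delta\in C^1([0,1])$ and $a\beta_\delta'-\beta_\delta=(\gamma-1)J_\delta$. So \eqref{ODE} gives
\[
\alpha\dot w_\delta=\E[\xx_\delta\xd],\qquad w_\delta(0)=w(0)+\delta .
\]
By \eqref{xOne} the right hand side is bounded by the integrable function $C(1+\nn{\tilde\pp})\nn\xd$. It converges at a.a. times as $\delta\to0$, because $J_\delta\uparrow J_0$ and $\E|\pp\xd|<\infty$. Thus $\mathcal N$ is absolutely continuous, $\mathcal N(0)=0$ and
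\begin{equation}\label{NEq}
\alpha\dot{\mathcal N}=\E[(1-\xx)\xd]=-\frac1{p_*}\E[\tilde\pp\,\tilde\xd]+(1-\E\xx)\,d .
\end{equation}

\emph{Step 3: the term $1-\E\xx$ is quadratic.} Let $\theta=\E\min\{1,|\xx-1|^2\}$. The function
\[
\Theta(x)=x^{-1/\gamma}-1+\frac{x^\kappa-1}{\gamma-1}
\]
satisfies $\Theta(1)=0$ and $\Theta'(x)=\frac1\gamma x^{-1-1/\gamma}(x-1)$. Hence $\Theta(x)\ge c\min\{1,|x-1|^2\}$. Where $\xa>0$ we have $1-\xa=w_*\xa\,\xx^{-1/\gamma}$. Using \eqref{Norm}, we find
\[
\alpha\mathcal N=\E\Bigl[1-\xa-w_*\xa+\frac{w_*}{\gamma-1}\xa(\xx^\kappa-1)\Bigr]\ge w_*\E\bigl[1_{\{\xa>0\}}\xa\,\Theta(\xx)\bigr].
\]
Also $\E1_{\{\xa<\alpha/2\}}\le4V/\alpha^2$. With \eqref{pStar} this gives $V+\theta\le Cp_*(V+\mathcal N)$.

By \eqref{Norm}, $\alpha|\E[\xx^\kappa-1]|=|\E[\tilde\xa(\xx^\kappa-1)]|\le V^{1/2}\nn{\xx-1}$. For $x\ge0$ we also have
\[
\Bigl|x-1-\frac{x^\kappa-1}\kappa\Bigr|\le c|x-1|\min\{1,|x-1|\}.
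\]
Together with \eqref{xOne}, these inequalities give
\begin{equation}\label{Quad}
|1-\E\xx|\le C\nn{\xx-1}(V+\theta)^{1/2}\le Cp_*^{-1/2}\nn{\tilde\pp}(V+\mathcal N)^{1/2}.
\end{equation}

\emph{Step 4: conclusion.} Write $\xS=\bS(\xa^*,\tilde\xG)+\bS_1\nabla u+\bS_0\nabla u$. From \eqref{Cell} with $\xW=\tilde\xG$, \eqref{S1}, \eqref{Korn} and $\tilde\pp=\xR:\xS$ we get
\[
\E[\tilde\pp\,\tilde\xd]\ge\frac{\mu_0}2\nn{\tilde\xG}^2-c|\nabla u|^2V,\qquad\nn{\tilde\pp}\le c\bigl(\nn{\tilde\xG}+|\nabla u|V^{1/2}\bigr).
\]
We insert these bounds and \eqref{Quad} in \eqref{NEq}. Young's inequality and $1/p_*\le C$ give
\[
\alpha\dot{\mathcal N}\le-\frac{\mu_0}{4p_*}\nn{\tilde\xG}^2+C|\nabla u|^2(V+\mathcal N).
\]
On the other hand, by \eqref{yEq} and \eqref{pStar2},
\[
\alpha\dot y\le cV^{1/2}\nn{\tilde\xG}\le\frac{\mu_0}{4p_*}\nn{\tilde\xG}^2+CpV .
\]
Adding the two inequalities and using $V\le2y$, we arrive at
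\[
\frac{\mathrm d}{\mathrm dt}(y+\mathcal N)\le C(p+|\nabla u|^2)(y+\mathcal N).
\]
The Gronwall lemma gives $y=0$.

We have thus proved $V=0$ in both cases. Consequently
\begin{equation}\label{aStrong}
\xa=\xa^*=\alpha,\qquad\xS=\bS(\alpha,\xG),\qquad\tilde\pp=\nu\tilde\xd .
\end{equation}

\subsection{Strong convergence of $n_k$}
Over $\{\alpha>0\}$ we have $\xn=n$, by Lemma~\ref{Lem:AC}(1) and \eqref{aStrong}. Outside $Q_T$ both sides vanish. Over $Q_T\cap\{\alpha=0\}$, \eqref{pP} and \eqref{aStrong} give $\xn^\gamma=p+\nu\tilde\xd$, and hence $|\xn-p^{1/\gamma}|^\gamma\le\nu|\tilde\xd|$. Therefore
\begin{equation}\label{nOsc}
\tilde\xn\in L^2(X),\qquad\E[\beta(\xn)\tilde\xd]\ge0\quad\text{for bounded nondecreasing }\beta .
\end{equation}
The rest is the argument of \cite{Fe01} in the present notation.

Let $T_1\in C^1([0,\infty))$ be concave and nondecreasing, with $T_1(z)=z$ for $z\le1$ and $T_1$ constant for $z\ge3$. Put $T_M(z)=MT_1(z/M)$. The functions $\tau_M=\E T_M(\xn)$ increase to $n$. They satisfy \eqref{bEq} with the initial datum $T_M(n_0)$ and the source
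\[
h_M=\E[(T_M(\xn)-\xn T_M'(\xn))\xd].
\]
Let $B\in C^1$ be constant on $[z_1,\infty)$. We have $0\le T_M(z)-zT_M'(z)\le T_M(z)1_{\{z\ge M\}}$ and $|T_M(\xn)-\tau_M|\le|\tilde\xn|+\E|\tilde\xn|$. By \eqref{nOsc},
\[
|B'(\tau_M)h_M|\le c\,\E\bigl[(z_1+|\tilde\xn|+\E|\tilde\xn|)1_{\{\xn\ge M\}}|\xd|\bigr]\to0\quad\text{in }L^1(\Q).
\]
Letting $M\to\infty$ in \eqref{Ren} for $\tau_M$, we see that $n$ satisfies \eqref{Ren} with $h=0$ and the initial datum $B(n_0)$. So $n$ is a renormalized solution. The same is true of the bounded function $\alpha$.

Let $L_M(z)=z\int_1^zT_M(\zeta)\zeta^{-2}\,\mathrm d\zeta$, so that $zL_M'-L_M=T_M$. After subtraction of a linear function, $L_M$ is constant for large $z$. Approximating it by $L_M(\cdot+\delta)$, we may use it as a renormalization for $n$. We subtract the resulting identity from the limit of the equations for $L_M(n_k)$ and use \eqref{nOsc}. For a.a. $t$ this gives
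\[
\int_\T\bigl(\E L_M(\xn)-L_M(n)\bigr)(t)=\int_0^t\int_\T\bigl(T_M(n)d-\E[T_M(\xn)\xd]\bigr)\le\int_0^t\int_\T(T_M(n)-\tau_M)\,d .
\]
The function $T_M(n)-\tau_M$ tends to zero a.e. and is bounded by $\E|\tilde\xn|\in L^2(\Q)$. As $M\to\infty$ we obtain $\int_\Q(\E[\xn\log\xn]-n\log n)\le0$. Strict convexity gives $\xn=n$.

\subsection{Limit passage in the remaining relations}
By \eqref{aStrong}, the weak limit of $\bS_k$ is $\E\xS=\bS(\alpha,\nabla u)$. With \eqref{mStrong}, identity \eqref{MomK} yields \eqref{Mom}.

Since $(\xa,\xn)=(\alpha,n)$, relation \eqref{pP} gives $p=P(\alpha,n)$ where $\alpha<1$. Lemma~\ref{Lem:AC}(2) gives $n=0$ where $\alpha=1$. This is \eqref{Clo1}. Relation \eqref{Clo2} was proved in Lemma~\ref{Lem:Flux}.

Finally, we drop the two terms with the factor $k$ in \eqref{EnK}, multiply by a nonnegative function of time and integrate. The energy is convex and lower semicontinuous in $(\alpha,n,m)$. The dissipation is a nonnegative quadratic form in $\nabla u_k$, with bounded coefficients that converge a.e. along a subsequence. Weak lower semicontinuity gives \eqref{En}, and Theorem~\ref{Thm:Ex} is proved. \qed

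\section{Proof of Theorem~\ref{Thm:Sep}}

After extension by zero, $\alpha$ and $n$ are densities on $\T$, and $\alpha$ satisfies \eqref{Ren} with $h=0$. Taking $B(a)=a^N/N$ and letting $N\to\infty$, we get $1_{\{\alpha=1\}}\dvr u=0$.

To prove (1), we take $B(a)=a/(a+\delta)$ and let $\delta\to0$. This gives $\tder\chi+\dvr(\chi u)=\chi\dvr u$ with the initial datum $\alpha_0$. Since $n_0=0$ where $\alpha_0>0$, Lemma~\ref{Lem:Traj}(1) gives $\chi n=0$. The two identities for $p$ now follow from \eqref{Clo1}.

To prove (2), let $\Pi_0$ be the restriction of $\Pi$ to $\{0\}\times\Omega$. By \eqref{Mom}, $\rho u(t)\to m_0-\nabla\Pi_0$ in distributions as $t\to0$ outside a null set. By \eqref{En} the convergence is weak in $L^\sigma(\Omega)$. Hence $\Pi_0\in W^{1,\sigma}(\Omega)\subset L^2(\Omega)$. Relation \eqref{Clo2} gives $(1-\alpha_0)\Pi_0=0$, so $\Pi_0$ and $\nabla\Pi_0$ vanish a.e. in $\{\alpha_0<1\}$. In the complementary set $\rho_0=\rho_L$.

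Letting $t\to0$ in \eqref{En}, we get by lower semicontinuity
\[
\int_\Omega\frac{|m_0-\nabla\Pi_0|^2}{\rho_0}\le\int_\Omega\frac{|m_0|^2}{\rho_0}.
\]
Expanding the square yields
\[
\frac1{\rho_L}\int_\Omega|\nabla\Pi_0|^2\le2\int_\Omega u_0\cdot\nabla\Pi_0=-2\int_\Omega\Pi_0\dvr u_0\le0 .
\]
Thus $\Pi_0$ is constant. It vanishes on the set $\{\alpha_0<1\}$, which has positive measure, so $\Pi_0=0$. \qed

\end{document}
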